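# Randomly Initialized Wirtinger Flow for Blind Over-the-Air Computation: A Short Proof and a Correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong, Shi and Ding stated that randomly initialized Wirtinger flow solves the blind over-the-air computation problem in two stages: a short plateau followed by linear convergence. We give a short, self-contained proof of all three conclusions of their theorem. It uses no leave-one-out sequences, random-sign sequences or Hessian estimates. One Gaussian moment bound yields a norm in which the sampling error is uniformly small, and the rest is deterministic. The theorem is false as printed, so we amend its hypotheses. We condition on a good initial overlap, as the original proof does. We also replace $\log^{12}m$ in the sample size by $\log^{10}m\cdot e^{C\sqrt{\eta\log m}}$, where $\eta$ is the step size. A counterexample, in which the iterates blow up with high probability, shows that this exponent has the right order for constant $\eta$.

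## I. Introduction

Over-the-air computation lets a fusion center read a sum of sensor data from superposed transmissions. The blind version (BlairComp) of Dong, Shi and Ding [1] avoids channel estimation, at the price of solving a blind demixing problem.

Blind demixing can be solved by convex lifting [2], [3], or by regularized gradient descent from a spectral initialization [4]. Leave-one-out analysis showed that the regularizer is unnecessary [5], [6].

Random initialization is harder to analyze, because the initial correlation with the signal is tiny. Chen, Chi, Fan and Ma [7] handled it for phase retrieval by adding random-sign sequences. Later work treats alternating least squares [8], more general gradient descent dynamics [9], and scaled gradient descent for matrix factorization [10]. The only argument we know for the present model is that of [1], which adapts [7]. It uses three families of auxiliary sequences, ten induction hypotheses and seventeen lemmas, and it imports local convergence from [5], [6].

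Our proof has two parts.

- The iterates are linear combinations of tree-indexed vectors that do not depend on the trajectory. One count of Wick pairings bounds all these vectors at once, whatever their size.
- These bounds define a norm in which both stages reduce to scalar recursions.

The two stages and the signal/perpendicular decomposition come from [1], [7], and our parity argument plays the role of their random signs. Tree expansions of iterative algorithms appear in [11], [12]. Our norm is an atomic norm in the sense of [13], and the Fourier row-sum bound we use also appears in [5].

*Notations.* We write $\|\cdot\|$ for the Euclidean or operator norm, and set $n=\max\{K,N\}$, $n_0=\min\{K,N\}\ge3$ and $L=\log m$. Constants $c,C>0$ may change between lines. The symbols $\lesssim,\gtrsim,\asymp$ hide such constants.

## II. Problem Formulation

### A. Blind Over-the-Air Computation

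There are $s$ nodes, with channels $\bar h_i\in\mathbb C^K$ and data $\bar x_i\in\mathbb C^N$. The goal is to compute $\bar\theta=\sum_i\bar x_i\neq0$ from
$$y_j=\sum_{i=1}^s b_j^H\bar h_i\bar x_i^Ha_{ij},\qquad 1\le j\le m .$$
The $a_{ij}$ are independent standard complex Gaussian vectors. The $b_j^H$ are the rows of the first $K$ columns of the unitary $m\times m$ DFT matrix. As in the analysis of [1], there is no measurement noise, which exact convergence requires.

### B. Multi-Dimensional Nonconvex Estimation

The loss is $f=\sum_j|\sum_ib_j^Hh_ix_i^Ha_{ij}-y_j|^2$. Let $\omega_i$ minimize $\|h_i/\omega^*-\bar h_i\|^2+\|\omega x_i-\bar x_i\|^2$. Put $\theta=\sum_i\omega_ix_i$ and $\mathrm{error}(\theta,\bar\theta)=\|\theta-\bar\theta\|/\|\bar\theta\|$.

## III. Main Approach

### A. Randomly Initialized Wirtinger Flow Algorithm

Draw independent $h_i^0\sim\mathcal N(0,K^{-1}I)$ and $x_i^0\sim\mathcal N(0,N^{-1}I)$, either real or circularly symmetric complex. With Wirtinger gradients, iterate
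$$h_i^{t+1}=h_i^t-\frac{\eta\,\nabla_{h_i}f}{\|x_i^t\|^2},\qquad x_i^{t+1}=x_i^t-\frac{\eta\,\nabla_{x_i}f}{\|h_i^t\|^2}.\tag{1}$$

### B. Theoretical Analysis

As in [1], normalize $\bar h_i=q_iu_i$ and $\bar x_i=q_iv_i$, with unit vectors $u_i,v_i$ and $\max_iq_i=1$. Define
$$\kappa=\frac1{\min_iq_i},\qquad \mu=\sqrt m\max_{i,j}|b_j^Hu_i|,\qquad \chi=\frac{\sum_iq_i}{\|\bar\theta\|}.$$
Let $h_{i\perp}$ and $x_{i\perp}$ be the components orthogonal to $u_i$ and $v_i$. The signal-to-perpendicular ratio is $\alpha_{h_i}/\beta_{h_i}=|u_i^Hh_i|/\|h_{i\perp}\|$, and likewise for $x_i$. Also $\mathrm{RMSE}(x_i,\bar x_i)=\|x_{i\perp}\|/\|x_i\|$. None of these depends on the alignment.

Fix $\zeta\in(0,1/2]$, on which constants may depend, and let $F\ge1$. The setting of [1] is $F=1$.

**Definition 1.** Node $i$ is *admissible* if $\|h_i^0\|,\|x_i^0\|\le2$, if $\|h_{i\perp}^0\|,\|x_{i\perp}^0\|\ge1/2$, and if for some unimodular $\phi$ the numbers $A_0=\phi\,u_i^Hh_i^0$ and $B_0=\phi\,v_i^Hx_i^0$ satisfy
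$$\operatorname{Re}A_0\ge\max\Big\{\zeta|A_0|,\frac1{F\sqrt{K\log K}}\Big\},\qquad \operatorname{Re}B_0\ge\max\Big\{\zeta|B_0|,\frac1{F\sqrt{N\log N}}\Big\}.$$

The phase requirement relaxes the standing assumption of [1] that both overlaps are positive. Each node is admissible with probability at least $c$, since one of $\pm x_i^0$ puts the two overlaps within angle $\pi/2$. For complex initialization the probability is $1-O(\zeta)-o(1)$ as $n_0\to\infty$.

**Theorem 1.** *There are constants $\eta_0,C,c_3,c_4>0$ with the following property. Suppose $0<\eta\le\eta_0$ and*
$$m\ge CF^2\mu^2s^2\kappa^4\,n\log^{10}m\cdot e^{C\sqrt{\eta\log m}}.\tag{2}$$
*Conditionally on all nodes being admissible, the following hold with probability at least $1-m^{-10}$.*

1. *For each $\gamma\in(0,1)$ there is $T_\gamma\lesssim\eta^{-1}\log(Fn_0\kappa\chi/\gamma)$ such that*
$$\mathrm{error}(\theta^t,\bar\theta)\le\gamma(1-\eta/4)^{t-T_\gamma},\qquad t\ge T_\gamma .$$
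2. *For all $t\ge0$,*
$$\max_i\frac{\alpha_{h_i^t}}{\beta_{h_i^t}}\gtrsim\frac{(1+c_3\eta)^t}{F\sqrt{K\log K}},\qquad \max_i\frac{\alpha_{x_i^t}}{\beta_{x_i^t}}\gtrsim\frac{(1+c_3\eta)^t}{F\sqrt{N\log N}}.$$
3. *For all $i$ and $t\ge0$, $\ \mathrm{RMSE}(x_i^t,\bar x_i)\le\sqrt{FN\kappa}\,(1+c_4\eta)^{-t}$.*

Theorem 1 of [1] takes $\eta\asymp1/s$ and $m\ge C\mu^2s^2\kappa^4n\log^{12}m$. It asserts these conclusions for $F=1$, with $T_\gamma\lesssim s\log n$, the slower rate $1-\eta/(16\kappa)$, and the prefactor $\sqrt{N\log N}$ in claim 3.

Our bounds imply those whenever $\kappa,\chi\le N^{O(1)}$. For claim 3, use $\mathrm{RMSE}\le1$ and raise our bound to a small constant power. Some such proviso is implicit in [1]. The relative error is undefined when $\bar\theta=0$, and the normalization $\bar x_i=q_ie_1$ used there gives $\chi=1$. Also, by (7) and (8) below, the weakest node has $\mathrm{RMSE}\gtrsim1$ for order $\eta^{-1}\log\kappa$ steps.

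Two hypotheses differ from the printed ones, and neither change can simply be dropped.

*The conditioning.* The failure probability printed in [1] is $c_1m^{-\nu}+c_1me^{-c_2N}$. But for $s=1$, claim 2 already fails at $t=0$ with probability $\gtrsim1/\log K$. The proof in [1] also assumes a good initial overlap, in its Lemma 1. For large $s$ this is a real restriction in both papers. Under the sign convention of [1], the overlap bounds fail at some node with probability $O(s/F)$, so they can be traded for samples. We do not know whether, for large $s$, they can be removed at no cost.

*The exponential factor.* This factor is always $m^{o(1)}$. It is at most $\log^2m$ when $\eta\le c(\log\log m)^2/\log m$, and then the printed sample size suffices. For $\eta\asymp1/s$, this covers $s\ge C\log m/(\log\log m)^2$. For constant $\eta$ the factor is necessary.

**Theorem 2.** *Fix $\eta\in(0,1/2]$ and a function $\Theta(n)\ge1$ with $\log\Theta=o(\sqrt{\log n})$. Along a sequence $n\to\infty$ there are instances with $s=\kappa=1$, $K=N=n$ and $\mu^2n\Theta\le m\le n^2$ such that, with probability $1-o(1)$,*
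$$\mathrm{error}(\theta^t,\bar\theta)\ge1\quad\text{for all }\ \log n\le t\le n^{1/25}.$$

Taking $\Theta=\log^{13}n$ contradicts the printed theorem, even after conditioning on admissibility. The gap in [1] is the assertion, in its Lemma 1, that the perpendicular components stay bounded below during Stage I. They decay like $(1-\eta)^t$, so the normalized steps in (1) grow. Theorem 2 is asymptotic and does not conflict with the simulations in [1]. It is proved in Appendix D and is not used in proving Theorem 1.

## IV. Dynamics Analysis

The proof of Theorem 1 has three steps.

1. **Trees.** Lemma 1 is the only probabilistic step.
2. **State evolution.** Lemma 2 compares the signal components with a positive scalar recursion.
3. **Stages I and II.** Lemma 3 shows that this recursion escapes from zero and that the error then contracts.

### A. Population-level and Finite-sample Dynamics

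Let $\mathcal A_i(Z)=(b_j^HZa_{ij})_{j\le m}$, and define
$$W_{ik}(Z)=\mathcal A_i^*\mathcal A_k(Z)-1_{i=k}Z=\sum_jb_jb_j^HZ\,(a_{kj}a_{ij}^H-1_{i=k}I),$$
$$E_i^t=\sum_kW_{ik}\big(\bar h_k\bar x_k^H-h_k^t(x_k^t)^H\big).$$
The two gradients are $Hx_i^t$ and $H^Hh_i^t$, where $H=h_i^t(x_i^t)^H-\bar h_i\bar x_i^H-E_i^t$.

We drop the node index when possible. Set
$$\hat h^t=\frac{h^t}{(1-\eta)^t},\quad \hat x^t=\frac{x^t}{(1-\eta)^t},\quad Q_t=\frac{q^2}{(1-\eta)^{2t}},\quad \ell_t=\frac{\eta Q_t}{1-\eta}.$$
Then (1) becomes
$$\hat h^{t+1}=\hat h^t+\ell_t\frac{(uv^H+q^{-2}E^t)\hat x^t}{\|\hat x^t\|^2},\qquad \hat x^{t+1}=\hat x^t+\ell_t\frac{(uv^H+q^{-2}E^t)^H\hat h^t}{\|\hat h^t\|^2}.\tag{3}$$
The population dynamics is the case $E^t=0$. Multiplying $u$ and $v$ by a common phase leaves (3) unchanged, so we take $\phi=1$ when analyzing it.

### B. Tree Approach

The *seeds* $u_i$, $v_i$, $h_i^0/2$, $x_i^0/2$ are the trees of size $0$. Given trees $h,h'\in\mathbb C^K$ and $x,x'\in\mathbb C^N$, and any $i,k$, the expressions
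$$W_{ik}(hx^H)x',\qquad W_{ik}(hx^H)^Hh'\tag{4}$$
are again trees. The size $|T|$ counts the occurrences of $W$. A tree is *$i$-odd* if $h_i^0$ and $x_i^0$ together occur in it an odd number of times, and *$i$-even* otherwise.

**Lemma 1.** *Assume (2) and let $\delta=C\mu L^{7/2}\sqrt{n/m}$. With conditional probability at least $1-m^{-10}$:*

- *every tree satisfies $\|T\|\le\delta^{|T|}$;*
- *every $i$-odd tree of positive size satisfies $|u_i^HT|\le\delta^{|T|}/\sqrt{n_0}$, with $v_i$ in place of $u_i$ for trees in $\mathbb C^N$.*

*Proof.* See Appendix B. ∎

We work on this event from now on. On the span of the trees, define
$$\|z\|_*=\inf\Big\{\sum|c_T|\,\delta^{|T|}:\ z=\sum c_TT\Big\},\tag{5}$$
where the sums are finite. Lemma 1 gives $\|z\|\le\|z\|_*$, so the maps $z\mapsto z_\perp$ have norm at most $2$. By construction, both operations in (4) have trilinear norm at most $\delta$.

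Let $e_t$ be the larger of the operator norms of $q^{-2}E^t$ and its adjoint with respect to $\|\cdot\|_*$.

### C. Establishing Approximate State Evolution

Write
$$\hat h^t=h^0_\perp+A_tu+g_t,\qquad \hat x^t=x_\perp^0+B_tv+g_t',$$
with $g_t\perp u$ and $g_t'\perp v$. Define positive increasing sequences by $X_0=\operatorname{Re}A_0$, $Y_0=\operatorname{Re}B_0$ and
$$X_{t+1}=X_t+\frac{\ell_tY_t}{\|\hat x^t\|^2},\qquad Y_{t+1}=Y_t+\frac{\ell_tX_t}{\|\hat h^t\|^2}.\tag{6}$$

**Lemma 2.** *Fix $\varepsilon\in(0,1/8]$ and $C_0>0$, and take $C$ in (2) large enough. For $t\le C_0L/\eta$, every node satisfies $e_t\le\varepsilon/(\kappa q)^2$ and*
$$X_t/2\le\operatorname{Re}A_t\le|A_t|\le2X_t/\zeta,\qquad \|g_t\|_*\le\varepsilon(1+X_t),\tag{7}$$
*together with the same bounds for $(B_t,Y_t,g'_t)$.*

*Proof.* See Appendix C. ∎

Since $\|h^0_\perp\|\ge1/2$, (7) gives $\|\hat h^t\|\asymp1+X_t$ and $\|\hat x^t\|\asymp1+Y_t$. Hence
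$$X_{t+1}-X_t\asymp\frac{\eta Q_tY_t}{(1+Y_t)^2},\qquad X_{t+1}\lesssim1+\sum_{\tau\le t}\ell_\tau\lesssim1+Q_t,\tag{8}$$
and symmetrically for $Y$. These constants depend only on $\zeta$.

### D. Dynamics of Approximate State Evolution

Using the principal square root, put
$$r_t=\sqrt{A_tB_t^*/Q_t},\qquad \psi_t=\max\Big\{\frac{\|\hat h^t_\perp\|_*}{|A_t|},\frac{\|\hat x^t_\perp\|_*}{|B_t|}\Big\},\qquad d_t=\psi_t+|r_t-1| .$$

**Lemma 3.** *There is $C_1$ such that, with $T_i=\lceil C_1\eta^{-1}\log(Fn_0/q_i)\rceil$ and $T_*=\max_iT_i$,*
$$\max_id_{i,t}\le(1-\eta/4)^{t-T_*},\qquad t\ge T_* .\tag{9}$$
*A node with $q_i=1$ also satisfies $d_t\lesssim(1+c\eta)^{T_i-t}$ for $t\ge T_i$. For $t\le T_i$ it satisfies $X_t\gtrsim\min\{1,X_0(1+c\eta)^t\}$, and likewise for $Y_t$.*

*Proof.* We choose $\varepsilon$ and $\eta_0$ small, then $C_1$ large, then $C_0$ so that Lemma 2 applies up to $T_*$.

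*Stage I: the directions align.* Let $t\ge t_1=\lceil\eta^{-1}\log(1/q)\rceil$. Then $Q_t\ge1$ and $X_t,Y_t\lesssim Q_t$, so (8) gives
$$X_{t+1}-X_t\gtrsim\eta\min\{1,Y_t\},\qquad Y_{t+1}-Y_t\gtrsim\eta\min\{1,X_t\}.$$
Thus $X_t+Y_t$ grows by a factor $1+c\eta$ per step until it reaches $1$. Moreover, $\lceil1/\eta\rceil$ steps after time $t$, both sequences are $\gtrsim\min\{1,X_t+Y_t\}$. This proves the last assertion of the lemma.

Once both sequences are $\gtrsim1$, each gains $c\eta$ per step. So both exceed $1/\varepsilon$ after $t_1+O_\varepsilon(\eta^{-1}\log(Fn_0))$ steps. From then on, (7) gives $\psi_t\lesssim\varepsilon$.

*Stage I: the scale converges.* When $\psi_t$ and $e_t$ are small, (3) gives
$$(1-\eta)A_{t+1}=A_t\Big(1-\eta+\eta\frac{1+O(\psi_t^2+e_t)}{r_t^2}\Big),\tag{10}$$
and the same formula for $B^*_{t+1}$. By (7), $\operatorname{Re}r_t\ge\zeta|r_t|/4$. For $z,z'$ in the right half-plane, $|\sqrt{zz'}-z|\le|z-z'|$. Therefore
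$$r_{t+1}=(1-\eta)r_t+\eta\,\frac{1+O(\psi_t^2+e_t)}{r_t}.$$
Taking real parts and squaring gives $(\operatorname{Re}r_{t+1})^2\ge(1-\eta)^2(\operatorname{Re}r_t)^2+c\eta$. So $\operatorname{Re}r_t\ge c\ge\eta$ after $\lceil1/\eta\rceil$ more steps. Then $|1-\eta-\eta/r_t|\le1-\eta$. The identity $(1-\eta)r+\eta/r-1=(r-1)(1-\eta-\eta/r)$ now yields
$$|r_{t+1}-1|\le(1-\eta)|r_t-1|+C\eta(\psi_t^2+e_t).\tag{11}$$
When (11) begins to apply, $|r_t|^2\lesssim Q_t\le(Fn_0/q)^{O_\varepsilon(1)}$. For $C_1$ large, it follows that $d_t\lesssim\varepsilon$ on $[T_i,T_*]$.

*Stage II.* Suppose only that $d_t$ and $e_t$ are small. Then (10) and (11) hold, and $|A_{t+1}|\ge|A_t|/(1-\eta/2)$. By (3), $\|\hat h_\perp^{t+1}\|_*\le\|\hat h_\perp^t\|_*+C\eta e_t|A_t|$. The same holds for $x$, so
$$d_{t+1}\le(1-\eta/3)d_t+C\eta e_t.\tag{12}$$
Next,
$$h^t(x^t)^H=q^2r_t^2\,(u+\hat h^t_\perp/A_t)(v+\hat x^t_\perp/B_t)^H.$$
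Subtract $q^2uv^H$ and use the trilinear bound. With $D_t=\max_kd_{k,t}\le1$, we get
$$e_{i,t}\le Cs\delta D_t/q_i^2\le\varepsilon D_t/(\kappa q_i)^2 .$$
By induction, $D_{t+1}\le(1-\eta/4)D_t$ for every $t\ge T_*$. This proves (9).

Finally let $q_i=1$. Then $e_t\le\varepsilon\kappa^{-2}$ at all times, so (12) gives $d_t\lesssim(1-\eta/3)^{t-T_i}+\kappa^{-2}$. Use this while $t-T_i\le2(T_*-T_i)$, and use (9) afterwards. Since $T_*-T_i\le1+C_1\eta^{-1}\log\kappa$, we obtain $d_t\lesssim(1+c\eta)^{T_i-t}$. ∎

### E. Proof for Claims 1–3

*Claim 1.* Let $t\ge T_*$ and $\omega=q/(v^Hx^t)$. Then $\omega x^t=q(v+\hat x^t_\perp/B_t)$ and $h^t/\omega^*=qr_t^2(u+\hat h^t_\perp/A_t)$. Both are within $Cqd_t$ of the truth, so the optimal alignment also has error $O(qd_t)$. Summing over nodes gives $\mathrm{error}\lesssim\chi(1-\eta/4)^{t-T_*}$. Take $T_\gamma=T_*+\lceil4\eta^{-1}\log(C\chi/\gamma)\rceil$.

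*Claim 2.* Take a node with $q_i=1$, and take $c_3$ small enough that $(1+c_3\eta)^{T_i}\le\sqrt{Fn_0}$. For $t\le T_i$, the ratio for $h$ is at least $|A_t|/\|\hat h^t\|\gtrsim\min\{1,X_t\}$. For $t\ge T_i$, it is at least $1/d_t$. Lemma 3 gives the claim in both ranges. The argument for $x$ is identical.

*Claim 3.* We have $\mathrm{RMSE}\le1$ always, and $\mathrm{RMSE}\le d_t$ for $t\ge T_*$. Apply (9), with $c_4\le1/4$ so small that $(1+c_4\eta)^{T_*}\le\sqrt{FN\kappa}$. ∎

## V. Conclusion

A single moment bound replaces the auxiliary sequences and the local convexity theory in the analysis of BlairComp. The resulting guarantee allows any small step size, and its linear rate does not depend on $\kappa$. Because the iterates shrink during Stage I, a constant step size costs a factor $e^{C\sqrt{\log m}}$ in samples. In the worst case only the constant in this exponent can be improved.

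## Appendix A: Preliminaries

We use two standard facts.

- *Wick's formula.* Let $\xi_\nu,\xi'_\nu$ be chosen, with repetitions allowed, from independent standard complex Gaussians. Then
$$\mathbb E\prod_{\nu=1}^d\big(\xi_\nu\xi_\nu'^*-\mathbb E\xi_\nu\xi_\nu'^*\big)=\sum_\pi\prod_\nu\mathbb E\,\xi_\nu\xi_{\pi(\nu)}'^*,$$
where $\pi$ ranges over permutations without fixed points.
- *Gaussian Poincaré inequality in $L^p$* [14]. For a Lipschitz function $\Phi$ of a standard Gaussian vector and $p\ge2$, we have $\|\Phi-\mathbb E\Phi\|_{L^p}\le C\sqrt p\,\|\nabla\Phi\|_{L^p}$.

Summing a geometric series gives $|b_j^Hb_l|\le1/(2\operatorname{dist}(j-l,m\mathbb Z))$ for $j\ne l$. Hence
$$|b_j^Hb_l|\le K/m,\qquad \sum_l|b_j^Hb_l|\le S:=2+L.\tag{13}$$

A *diagram* has $d$ vertices. Each carries a tensor $\sum_jb_jb_j^H\otimes(a_{kj}a_{ij}^H-1_{i=k}I)$, for some $i,k$. This tensor has a row and a column index in $[K]$, and a row and a column index in $[N]$.

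Every index is contracted either with a seed (possibly conjugated) or with a vertex index of the same range, row with column. Contractions of the second kind are the *$K$-edges* and *$N$-edges* of a multigraph. The *value* of the diagram is the resulting number. The *cycle rank* of a multigraph is its number of edges, minus vertices, plus components.

**Lemma 4.** *Fix seeds of norm at most $1$. Suppose those in $\mathbb C^K$ satisfy $\max_j|b_j^Hh|\le\mu_0/\sqrt m$, where $\mu_0\ge1$ and $\epsilon^2:=S\mu_0^2n/m\le1$. Then a diagram with $d$ vertices and cycle rank $r$ has $|\mathbb E\,\mathrm{value}|\le n^r(d\epsilon)^d$.*

*Proof.* Fix one of the at most $d^d$ permutations in Wick's formula. It has $z\le d/2$ cycles, and it forces the sample index $j$ to be constant on each. Merge the vertices of each cycle into one point.

Each identification raises the cycle rank by at most one. The $K$-edges and the $N$-edges form edge-disjoint subgraphs of the merged graph, so their cycle ranks satisfy
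$$r_K+r_N\le r+d-z.\tag{14}$$

The sum over indices in $[N]$ produces inner products of seeds, and a factor $N$ for each closed loop of edges and Wick pairs. These loops are edge-disjoint closed trails in the merged graph, so there are at most $r_N$ of them. This sum therefore has modulus at most $N^{r_N}$.

Now sum over sample indices. Consider a component of the merged $K$-graph with $z'$ points, $d'$ original vertices, cycle rank $r'$ and $2l$ seeds in $\mathbb C^K$. Counting indices gives $d'-z'=r'+l-1$. Choose a spanning tree, and bound each of the other $r'$ edges by $K/m$.

- If $l=0$, summing along the spanning tree with (13) gives at most $mS^{z'-1}$.
- If $l\ge1$, bound all but two seed factors by $\mu_0/\sqrt m$. Bound the product of the last two by the mean of their squares. Since $\sum_j|b_j^Hh|^2\le1$, summing along the tree gives at most $(\mu_0^2/m)^{l-1}S^{z'-1}$.

In both cases the component contributes at most $S^{z'}K^{r'}(\mu_0^2/m)^{d'-z'}$. By (14) and $z\le d-z$, the permutation contributes at most
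$$S^zn^{r+d-z}(\mu_0^2/m)^{d-z}\le n^r\epsilon^{2(d-z)}\le n^r\epsilon^d.\qquad∎$$

## Appendix B: Proof of Lemma 1

Let $\mathcal D$ be the symmetric convex set of pairs $(h,x)$ with $\|h\|,\|x\|\le2$ and $\max_j|b_j^Hh|\le C\sqrt{L/m}$. With conditional probability $1-m^{-20}$, all initial pairs lie in $\mathcal D$ and all $\|a_{ij}\|^2\le m$. For initial pairs in $\mathcal D$, Lemma 4 applies with $\mu_0=C\mu\sqrt L$. Put $p=\lceil L\rceil$ and $k_0=\lceil3L\rceil$.

*Small trees.* A *branch* of size $k$ is obtained by filling two slots of an operation (4) with trees of total size $k-1$. It is a matrix $M$ acting on the third argument or on its conjugate.

Let $T$ be a tree and $M$ a branch, both of size $k$ with $1\le k\le3k_0$. Then $\|T\|^{2p}$ and $\operatorname{tr}(M^HM)^p$ are diagrams with $2pk$ vertices, of cycle rank $0$ and $1$ respectively. By Lemma 4, for fixed initial pairs in $\mathcal D$,
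$$\big(\mathbb E\|T\|^{2p}\big)^{1/2p},\ \big(\mathbb E\|M\|^{2p}\big)^{1/2p}\le\delta_0^k,\qquad \delta_0=C\mu L^3\sqrt{n/m}.\tag{15}$$

*Parity.* Let $T$ also be $i$-odd. Fix the other nodes' initial pairs in $\mathcal D$, and give node $i$ its unconditioned Gaussian law. Let $\Phi$ be $u_i^HT$ (or $v_i^HT$), evaluated at the point of $\mathcal D$ nearest to $(h_i^0,x_i^0)$. The nearest-point map is odd and 1-Lipschitz. So $\Phi$ has mean zero for every design.

The gradient of $u_i^HT$ with respect to one occurrence of a seed is, up to conjugation, the tree of size $k$ obtained by re-rooting at that leaf. Re-rooting produces a tree because
$$\big(h'^HW_{ik}(hx^H)x'\big)^*=h^HW_{ki}(h'x'^H)x .$$
There are $2k+1$ leaves, and each initial coordinate has variance at most $1/n_0$. Apply the Poincaré inequality for a fixed design, and then (15). This gives
$$\|\Phi\|_{L^{2p}}\le C\sqrt p\,k\,\delta_0^k/\sqrt{n_0}.$$
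Conditioning node $i$ on admissibility multiplies probabilities by at most a constant.

There are at most $(Cs)^{5k}\le m^{5k}$ trees and branches of size $k$. Let $\delta=C\sqrt L\,\delta_0$, with $C$ large. Markov's inequality and a union bound show that, outside probability $m^{-20}$,
$$\|T\|,\ \|M\|,\ \sqrt{n_0}\,|\Phi|\le(\delta/e)^k\qquad\text{for all sizes }1\le k\le3k_0 .$$

*All trees.* We show by induction on the size that
$$\|T\|\le\delta^{|T|}e^{-\min\{|T|,k_0\}}.$$
If two of the three subtrees at the root have size at most $k_0$, they form a branch of size $k\le3k_0$. Its norm is at most $(\delta/e)^k$, and the claim follows from the claim for the third subtree.

Otherwise, two subtrees have size above $k_0$. The operations (4) have Euclidean trilinear norm at most $K(m+1)\le m^2$. Hence $\|T\|\le m^2\delta^{|T|-1}e^{-2k_0}$, which suffices because $\delta\ge m^{-1/2}$.

Since $e^{-k_0}\le n_0^{-1/2}$, this bound also gives the parity estimate when $|T|>k_0$. ∎

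## Appendix C: Proof of Lemma 2

The bounds (7) hold at $t=0$. Assume them for all nodes up to time $t$, so that (8) holds up to $t$. We bound $e_t$ and prove (7) at $t+1$. Constants here may depend on $C_0$.

*Step 1: the effective step size.* Put $\lambda_\tau=\ell_\tau/(\|\hat h^\tau\|\|\hat x^\tau\|)$. The two relative increments in (6) have product $\lambda_\tau^2$, so $X_{\tau+1}Y_{\tau+1}\ge(1+\lambda_\tau)^2X_\tau Y_\tau$. Since $X_0,Y_0\ge1/m$, (8) gives
$$2\sum_{\tau\le t}\log(1+\lambda_\tau)\le\log\frac{X_{t+1}Y_{t+1}}{X_0Y_0}\lesssim L.\tag{16}$$

Because $X$ and $Y$ increase, $\lambda_{\tau-j}\ge\Lambda e^{-4\eta j}$, where $\Lambda=c\lambda_\tau$. Suppose $\Lambda>1$. Then $\lambda_{\tau-j}\ge\sqrt\Lambda$ for $0\le j\le(\log\Lambda)/(8\eta)$. This range cannot reach time $0$, since $\lambda_0\le1$. So (16) forces $\log^2\Lambda\lesssim\eta L$. With $G=e^{C\sqrt{\eta L}}$, and using (16) again,
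$$\lambda_\tau\lesssim G,\qquad\sum_{\tau\le t}\lambda_\tau\lesssim GL.\tag{17}$$

Let $R_\tau=(1-\eta)^{2\tau}(1+X_\tau)(1+Y_\tau)\asymp\|h^\tau\|\|x^\tau\|$. Then $\lambda_\tau\lesssim\eta/R_\tau$ and $R_{\tau+1}\le(1-\eta)^2(1+C\lambda_\tau)^2R_\tau$. So $R$ decreases when it exceeds a large constant, and otherwise $R_{\tau+1}\lesssim1+\lambda_\tau$. Hence
$$\|h^\tau\|\|x^\tau\|\lesssim G.\tag{18}$$
Put $\nu=s\kappa^2\delta G$. By (2), $\nu FGL^{3/2}$ is as small a constant as we wish.

*Step 2: the perpendicular error.* Fix a node $i$, and let
$$w=\min\big\{\sqrt{n_0},\ \max\{1,(X_{i,t}+Y_{i,t})^{-1}\}\big\}.$$
For each node $k$, define $\|\cdot\|_k$ as in (5), but multiply some costs $\delta^{|T|}$ by $w$: those of the $i$-even trees if $k=i$, and those of the $i$-odd trees if $k\ne i$. Parities add, so for all nodes $k,l$,
$$\|W_{lk}(hx^H)x'\|_l\le\delta\|h\|_k\|x\|_k\|x'\|_l,\qquad \|W_{lk}(u_kv_k^H)x'\|_l\le\delta\|x'\|_l,\tag{19}$$
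and likewise for the second operation in (4). Also
$$|u_i^Hz|\lesssim\|z\|_i/w.\tag{20}$$
It suffices to check (20) on trees. For the seed $h_i^0/2$ it follows from $w|A_{i,0}|\lesssim1$. For all other trees it follows from Lemma 1. The same bound holds for $v_i$.

Since $\|u_i\|_i\le w$ and $\|u_k\|_k\le1$ for $k\neq i$, the map $z\mapsto z_\perp$ of each node $k$ has norm $O(1)$ in $\|\cdot\|_k$. The choice of $w$ also gives $\|A_{k,\tau}u_k\|_k\lesssim1+X_{k,\tau}$ for $\tau\le t$.

We claim that $\|g_{k,\tau}\|_k\le\varepsilon(1+X_{k,\tau})$ for all $k$ and $\tau\le t+1$, and likewise for $g'$. Suppose this holds up to some $\tau\le t$. Up to that time, the $\|\cdot\|_k$-norms of node $k$'s iterates are then comparable to their Euclidean norms. By (18) and (19),
$$\Big\|\ell_\tau\frac{q^{-2}E^\tau\hat x^\tau}{\|\hat x^\tau\|^2}\Big\|_k\lesssim\nu\lambda_\tau(1+X_\tau)\qquad\text{at every node }k.\tag{21}$$
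The increment $g_{\tau+1}-g_\tau$ is the perpendicular part of this vector. Summing with (17) gives $\|g_{\tau+1}\|_k\lesssim\nu GL(1+X_\tau)$, which proves the claim.

As $\|\cdot\|_*\le\|\cdot\|_k$, the bound on $g_{t+1}$ in (7) follows. The trilinear bound and (18) also give $e_t\le Cs\delta G/q^2\le\varepsilon/(\kappa q)^2$.

*Step 3: the signal error.* At node $i$, admissibility gives $1/w\le F\sqrt L\min\{1,X_t+Y_t\}$. Moreover,
$$\lambda_t(1+X_t)\min\{1,X_t+Y_t\}\lesssim\lambda_tX_t+\lambda_t\frac{(1+X_t)Y_t}{1+Y_t}\asymp\lambda_tX_t+(X_{t+1}-X_t).$$
So (20) and (21) yield
$$\Big|A_{t+1}-A_t-\frac{\ell_tB_t}{\|\hat x^t\|^2}\Big|\le\xi_tX_{t+1},\qquad \xi_t=C\nu F\sqrt L\Big(\lambda_t+\log\frac{X_{t+1}Y_{t+1}}{X_tY_t}\Big).$$
The symmetric bound holds for $B$, and both hold at all earlier times. By (16) and (17), $\Xi=\sum_{\tau\le t}\xi_\tau\le1/2$. The coefficients in (6) are positive, so step-by-step comparison gives
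$$\operatorname{Re}A_{t+1}\ge(1-\Xi)X_{t+1},\qquad |A_{t+1}|\le(\zeta^{-1}+\Xi)X_{t+1},$$
and likewise for $B_{t+1}$. This proves (7) at $t+1$. ∎

## Appendix D: Proof of Theorem 2

We give the channel a small peak in frequency. The growing steps of Stage I amplify this peak until the cubic part of the gradient takes over.

We drop the node index. Estimates hold with probability $1-o(1)$, constants may depend on $\eta$, and $\tilde O$ hides powers of $\log n$.

For an orthogonal projection $\Pi$ on matrices, put
$$J(h,x)=\frac{\|\Pi(hx^H)\|_F^2}{\|h\|^2\|x\|^2},\qquad\mathcal P(h,x)=\big(\Pi(hx^H)x,\ \Pi(hx^H)^Hh\big).$$

**Lemma 5.** *Let $h,x$ be unit vectors with $J=J(h,x)\ge1/2$. Then both components of $\mathcal P(h,x)$ have norm in $[1/2,1]$, and $J(\mathcal P(h,x))\ge J$.*

*Proof.* The norms lie between $h^H\Pi(hx^H)x=J$ and $1$. Decompose orthogonally
$$Z:=\Pi(hx^H)/J=hx^H+h'x^H+hx'^H+D,$$
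with $h'\perp h$, $x'\perp x$, $Dx=0$ and $D^Hh=0$. Then $\mathcal P(h,x)=J\cdot(h+h',x+x')$.

Let $a=\|D\|_F$ and $b=(\|h'\|^2+\|x'\|^2)/2$. Then $a^2+2b=1/J-1\le1$, which implies $2a+b\le2$. Hence
$$\|Z-(h+h')(x+x')^H\|_F^2\le(a+b)^2\le a^2+2b=(1-J)\|Z\|_F^2 .$$
So the squared cosine between the new rank-one matrix and $Z\in\operatorname{range}\Pi$ is at least $J$. ∎

*The instance.* We may assume $\Theta\ge\log n$. Put $\vartheta=\frac12\Theta^{-1/2}$ and $p=\mathbf 1/\sqrt n$. The Fejér matrix $\mathcal F_{kl}=(1-|k-l|/n)/n$ is positive semidefinite, with trace $1$ and $p^H\mathcal Fp\ge2/3$. So its top eigenvalue $\varphi$ is at least $2/3$, and all others are at most $1/3$.

Let $P_t(\sigma)=\prod_{\tau<t}(1+\sigma\ell_\tau)$. For $t=O(\sqrt{\log n})$,
$$\log P_t(\vartheta\sqrt\varphi)=t^2\log\tfrac1{1-\eta}+o(\log n).$$
Let $T\asymp\sqrt{\log n}$ be the first time at which $P_T(\vartheta\sqrt\varphi)\ge n^{0.45}$. Set
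$$m=\lceil nP_T(\vartheta\sqrt\varphi)^2\rceil,\qquad\Gamma=n^2/m=n^{0.1-o(1)},\qquad \ell=\ell_T,\qquad\varsigma=\vartheta/\sqrt\Gamma .$$
Take $\bar x=e_1$ and $\bar h=(e_1+\varsigma p)/\|e_1+\varsigma p\|$. Then $\mu\le2\varsigma\sqrt n$, so $\mu^2n\Theta\le m$.

The ratio $\log\Gamma/\log\ell$ is asymptotic to a constant times $\sqrt{\log n}$. We may therefore choose $n=n_k$, with $k\to\infty$, so that
$$\log\Gamma=(4+o(1))\,3^k\log\ell.\tag{22}$$

*Step 1: the design.* We have $\mathcal A\mathcal A^*=\sum_{r\le n}D_r[b_j^Hb_l]_{j,l}D_r^H$, where $D_r=\operatorname{diag}_j(a_{j,r})$. The summands are independent and positive semidefinite, and the sum has mean $\Gamma I$.

For such summands of norm at most $R$, the matrix Chernoff bound [15] gives deviation above $\epsilon\Gamma$ probability at most $2me^{-\epsilon^2\Gamma/(3R)}$, for $\epsilon\le1$. Apply it conditionally on all $|a_{j,r}|^2\le10L$, which changes the mean negligibly. With $\Pi$ the projection onto the range of $\mathcal A^*$, we get
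$$\mathcal A^*\mathcal A=\Gamma\Pi+\tilde O(\sqrt\Gamma).\tag{23}$$

Call the vectors of $\operatorname{span}\{e_1,h^0\}$ and $\operatorname{span}\{e_1,x^0\}$ *flat*. If $h$ or $x$ is flat, its inner products with the design vectors are uniformly small. Since the Gaussian design matrix has norm $O(\sqrt m)$, this gives $\|\mathcal A(hx^H)\|=\tilde O(\|h\|\|x\|)$. So for $W=\mathcal A^*\mathcal A-I$, the form $h'^HW(hx^H)x'$ has norm

- $O(\Gamma)$ in general;
- $\tilde O(\sqrt\Gamma)$ if one argument is flat;
- $\tilde O(\sqrt{\Gamma/n})$ if two are flat, by (15) for branches of size one with $e_1$ as the signal seeds.

*Step 2: the spectrum of $M=\mathcal A^*y$.* Let $M_1=\varsigma\mathcal A^*\mathcal A(pe_1^H)$. Step 1 gives
$$M=e_1e_1^H+M_1+\tilde O(\varsigma),\qquad \|M_1e_1\|,\ \|M_1^He_1\|=\tilde O(\varsigma).$$
Given the $a_{j,1}$, the last $n-1$ columns of $M_1$ are independent Gaussians with covariance
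$$\Sigma=\varsigma^2\sum_j|b_j^Hp|^2|a_{j,1}|^2b_jb_j^H,\qquad \mathbb E\Sigma=\vartheta^2\mathcal F/n.$$
The variances of $\Sigma$ (in Frobenius norm) and of $\operatorname{tr}\Sigma$ are at most $(n/m)(\vartheta^2/n)^2$. The sum of the outer products of these columns has conditional variance $(n-1)(\operatorname{tr}\Sigma)^2$. By Chebyshev's inequality,
$$M_1M_1^H=\vartheta^2(\mathcal F+o(1)),\qquad \|M_1\|_F^2=\vartheta^2(1+o(1)).$$

Let $(\sigma_j,u_j,v_j)$ now denote the singular triples of $M$. A perturbation moves singular values by at most its norm, and it moves singular vectors with a constant gap by a constant times its norm. Hence $u_1,v_1$ are $e_1+\tilde O(\varsigma)$ up to phase, and
$$\sigma_1\sim1,\qquad\sigma_2\sim\vartheta\sqrt\varphi,\qquad\sigma_3\le0.8\sigma_2 .$$
Also $u_2^HM_1v_2=\sigma_2+\tilde O(\varsigma)$, and $M_1$ lies in the range of $\Pi$. Therefore
$$J(u_2,v_2)\ge2/3-o(1).\tag{24}$$
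Finally, $\|M\|_F^2=\tilde O(\Gamma)$. Since $M$ is proportional to $e_1e_1^H+M_1+W(e_1e_1^H)$, the triangle inequality in the Schatten 4-norm gives $\sum_{j\ge2}\sigma_j^4\lesssim\vartheta^4+\tilde O(\Gamma^2/n)\lesssim\sigma_2^4$.

*Step 3: the recursion.* Put $z^0=(h^0,x^0)$, $\Delta_t=(\hat h^t,\hat x^t)-z^0$ and $\eta'=\eta/(1-\eta)$. Define
$$\mathcal M(h,x)=(Mx,M^Hh),\qquad\mathcal C(h,x)=\big(W(hx^H)x,\ W(hx^H)^Hh\big).$$
Let $w_t$ be the part of $\Delta_t$ orthogonal to $(u_1,0)$ and $(0,v_1)$. Then $\Delta_t-w_t$ is within $\tilde O(\varsigma\|\Delta_t\|)$ of a flat pair.

The normalizations in (3) are $1+\tilde O(n^{-1/2}+\|\Delta_t\|)$, and $\|\mathcal Mz^0\|,\|\mathcal C(z^0)\|=\tilde O(\sqrt{\Gamma/n})$. Expand $\mathcal C$ trilinearly and use Step 1. While $\|\Delta_t\|\le n^{-1/50}$, this gives
$$\Delta_{t+1}=\Delta_t+\ell_t\mathcal M(z^0+\Delta_t)-\eta'\mathcal C(z^0)-\eta'\mathcal C(w_t)+R_t,\tag{25}$$
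$$\|R_t\|=\tilde O\big(\ell_t(\Gamma/n+\|\Delta_t\|^2)+\sqrt\Gamma\|w_t\|^2+n^{-1/50}\Gamma\|w_t\|^3\big).$$
Each component of $\mathcal C(z^0)$ is a matrix of norm $\tilde O(\sqrt{\Gamma/n})$ applied to one of $h^0,x^0$, and that vector is independent of the matrix and of $M$. The bound on $\|M\|_F$ thus gives $\|\mathcal M\mathcal C(z^0)\|=\tilde O(\Gamma/n)$.

*Step 4: linear growth.* Let $\epsilon_t=P_t(\sigma_2)/\sqrt n$ and $U_t=\sqrt\Gamma\epsilon_t$. Our choice of $m$ gives $U_T=\ell^{o(1)}$ and $U_{T+1}=\ell^{1+o(1)}$.

For $\tau\le t\le T+1$, the propagator $\prod_{\tau\le j<t}(I+\ell_j\mathcal M)$ has norm at most $\epsilon_t/\epsilon_\tau$ off the top singular pair. Its full norm is larger by at most $(\sigma_1/\sigma_2)^t=n^{o(1)}$. So the terms $\mathcal C(z^0)$ contribute at most $n^{o(1)}(\sqrt{\Gamma/n}+n^{-0.4}\epsilon_t)$ to $\Delta_t$.

The main term is $(P_t(\mathcal M)-I)z^0$, where $z^0$ is independent of $\mathcal M$. It has three parts.

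- The part on the top pair has norm at most $n^{o(1)}\epsilon_t$.
- The part on the second pair is $(c_tu_2,c_t'v_2)$. Given the design, $c_t$ and $c_t'$ are centered Gaussians with variances $\asymp(P_t(\sigma_2)-1)^2/n$.
- For $|\sigma|\le0.8\sigma_2$ we have $|P_t(\sigma)-1|\le|\sigma|\sum_{\tau<t}\ell_\tau+2(\sigma/\sigma_2)^2P_t(0.8\sigma_2)$. By Step 2 and Markov's inequality, the remaining part has norm at most $n^{o(1)}\sqrt{\Gamma/n}+\tilde O(P_t(0.8\sigma_2)/\sqrt n)$. At $t=T+1$ this is at most $e^{-cT}\epsilon_{T+1}$.

We claim that $\|R_t-\eta'\mathcal C(w_t)\|\le\ell^{-1/4}\epsilon_{t+1}$ for $t\le T$. If this holds before time $t$, the estimates above give
$$\|\Delta_t\|\le n^{o(1)}(\epsilon_t+\sqrt{\Gamma/n}),\qquad\|w_t\|\le\tilde O(\epsilon_t)+n^{o(1)}\sqrt{\Gamma/n}.$$
Substituting in (25) bounds the quantity in question by $\epsilon_t(n^{-1/25}+\tilde O(U_t+U_t^2))$. For $t\le T/2$, we have $U_t\le n^{-0.3}$. For $T/2<t\le T$, we have $U_t\le\ell^{o(1)}$ and $\epsilon_{t+1}/\epsilon_t\ge\ell^{1/2-o(1)}$. The claim follows in both cases.

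By Gaussian anticoncentration, $|c_{T+1}|$ and $|c'_{T+1}|$ are within a factor $\log n$ of $\epsilon_{T+1}$. So both components of $w_{T+1}$ have norm $\Gamma^{-1/2}\ell^{1+o(1)}$, and their ratio is polylogarithmic. Also $\|\Delta_{T+1}\|\le n^{o(1)}\|w_{T+1}\|$, and $J(w_{T+1})\ge2/3-o(1)$ by (24).

*Step 5: cubic growth.* Consider the next $k+1=O(\log\log n)$ steps, during which $\ell_t=\ell^{1+o(1)}$. Suppose that
$$\sqrt\Gamma\|w_t\|\ge\ell^{1-o(1)},\qquad\|\Delta_t\|\le n^{o(1)}\|w_t\|\le n^{-1/50}.\tag{26}$$
The component of $\mathcal C(w_t)$ on the top pair is $\tilde O(\sqrt\Gamma\|w_t\|^3)$, by Step 1. So (23) and (25) give
$$w_{t+1}=-\eta'\Gamma\,\mathcal P(w_t)+O\big(\ell^{-1+o(1)}\Gamma\|w_t\|^3\big).$$
The same formula holds for $\Delta_{t+1}$, with an additional error $O(\ell_t\|\Delta_t\|)$.

By Lemma 5, each step lowers $J(w_t)$ by at most $\ell^{-1+o(1)}$. Let $a,b$ be $\sqrt\Gamma$ times the norms of the two components. Up to constant factors, they become $ab^2$ and $a^2b$. Their ratio therefore stays polylogarithmic, and after $j$ steps both equal $\ell^{3^j(1+o(1))}$.

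By (22), $\|w_t\|\le\Gamma^{-1/4+o(1)}$ for $j\le k$, so (26) persists. At $j=k+1$ both components have norm $\Gamma^{1/4+o(1)}$ and dominate the rest of $(\hat h^t,\hat x^t)$. Thus, at a time $t<\log n$,
$$\|h^t\|\|x^t\|\ge1,\qquad J(h^t,x^t)\ge2/3-o(1).$$

*Step 6: blow-up.* Whenever $\|h^t\|\|x^t\|\ge1$, (1) and (23) give
$$h^{t+1}=-\eta\Gamma\Big(\frac{\Pi(h^t(x^t)^H)x^t}{\|x^t\|^2}+\tilde O(\Gamma^{-1/2})\|h^t\|\Big),$$
and symmetrically for $x^{t+1}$. While $J\ge1/2$, Lemma 5 shows that both norms grow by a factor $\gtrsim\Gamma$ per step, and that $J$ drops by at most $\tilde O(\Gamma^{-1/2})$. This continues for at least $n^{1/25}$ steps.

Let $\rho=\|h^t\|\|x^t\|$. The alignment that balances the two norms has objective $O(\rho)$. So the optimal $\omega$ has $\|h^t\|/|\omega|\lesssim\sqrt\rho$, and hence $\|\omega x^t\|\gtrsim\sqrt\rho$. The error therefore exceeds $1$ throughout the stated range. ∎
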